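\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Raney densities and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Liu have given a trigonometric parameterization of the probability density whose moments are the Raney numbers, valid for all real $p>1$ and $0<r\le p$. We prove their formula by computing one residue. The substitution which parameterizes the density turns its $k$-th moment into the integral of an elementary function around a loop with a single pole inside. The Stieltjes transform plays no part, and the existence of the Raney distribution, previously an input, becomes a consequence. A similar loop gives their three-parameter extension to densities with unbounded support.
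\end{abstract}

\maketitle

\section{Introduction}

For real $p>1$ and $r>0$ the Raney numbers are defined by
\begin{equation}\label{R}
R_{p,r}(k)=\frac{r}{pk+r}\binom{pk+r}{k},\qquad k=0,1,2,\dots .
\end{equation}
When $p$ and $r$ are integers they count the sequences of length $pk+r$, with entries $1$ and $1-p$, which have sum $r$ and all partial sums positive \cite{Ra,GKP}. The choice $r=1$ gives the Fuss--Catalan numbers. These occur in random matrix theory as the limiting moments of the scaled squared singular values of a product of $p-1$ independent Gaussian matrices (see e.g.~\cite{PZ}).

Using free probability, M{\l}otkowski \cite{Ml} showed that \eqref{R} is the moment sequence of a probability measure whenever $0<r\le p$. A second proof \cite{MPZ} treats rational $p$ by Mellin convolution, which also expresses the density as a Meijer $G$-function, and then passes to a limit. A third, due to Liu and Pego \cite{LP}, shows that the generating function continues analytically to a Pick function.

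An elementary description of the density $W_{p,r}$ is obtained by parameterizing the interval $(0,K_p)$, where $K_p=p^p/(p-1)^{p-1}$, according to
\begin{equation}\label{rho}
x=\rho(\varphi)=\frac{(\sin p\varphi)^p}{\sin\varphi\,(\sin(p-1)\varphi)^{p-1}},
\qquad 0<\varphi<\frac{\pi}{p}.
\end{equation}
For $r=1$ this goes back to Biane \cite{Bi}, Haagerup and M\"oller \cite{HM}, and Neuschel \cite{Ne}. The general result, due to Forrester and Liu \cite[Prop.~2.1]{FL}, is that for all real $p>1$ and $0<r\le p$
\begin{equation}\label{W}
W_{p,r}(\rho(\varphi))=
\frac{(\sin(p-1)\varphi)^{p-r-1}\,\sin\varphi\,\sin r\varphi}{\pi\,(\sin p\varphi)^{p-r}}.
\end{equation}
Their derivation, which extends that of \cite{Ne}, has four stages. The existence of the measure is taken from \cite{Ml}. Lagrange inversion then relates its Stieltjes transform to a solution of $w^p-zw+z=0$ near $z=\infty$. Next, the boundary values of this solution on $(0,K_p)$ must be singled out from the other roots; for integer $p$ this is done in \cite{Ne} by examining the branch points and sheets of the algebraic function. Finally the Stieltjes inversion formula is applied.

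Our purpose is to give a proof which needs none of these stages. We take \eqref{W} as a definition and compute the moments directly by the residue theorem. Since \eqref{W} is visibly non-negative, this proves the existence theorem at the same time.

The contour we use is the curve of roots found in \cite{Bi,HM,Ne}. Moving a Cauchy integral onto a curve along which the function raised to the $k$-th power is real is the classical idea of steepest descent, and Shapiro and \v{S}tampach \cite{SS} use such curves to represent moments arising from Toeplitz matrices, binomial coefficients among them. The closest earlier formula known to us is
\[
\binom{pk}{k}=\frac p\pi\int_0^{\pi/p}\rho(\varphi)^k\,d\varphi ,
\]
which Liu and Pego \cite{LP} obtain from work of Simon \cite{Si}. Gawronski, Neuschel and Stivigny \cite{GNS} also verify moments by a contour integral, for a family which includes the Fuss--Catalan case with integer $p$. Their contour lies in the $z$-plane, and so they require both Lagrange inversion and a study of the Riemann surface. We are not aware of an earlier proof of \eqref{W} along the present lines.

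The whole proof occupies the first part of Section \ref{S2}. As an application we recover the fact that the condition $r\le p$ cannot be relaxed. In Section \ref{S3}, which is not needed for \eqref{W}, we adapt the argument to the further parameterized densities of \cite[\S 6]{FL}.

\section{Moments of the parameterized density}\label{S2}

Fix real $p>1$ and $r>0$, and let complex powers take their principal values. Since $e^{i\varphi}\sin p\varphi-e^{ip\varphi}\sin\varphi=\sin(p-1)\varphi$, we can define a smooth curve by either of the expressions
\begin{equation}\label{curve}
w(\varphi)=\frac{\sin p\varphi}{\sin(p-1)\varphi}\,e^{i\varphi}
=1+\frac{\sin\varphi}{\sin(p-1)\varphi}\,e^{ip\varphi},
\qquad |\varphi|\le\frac\pi p,
\end{equation}
with $w(0)=p/(p-1)$. This is a loop which begins and ends at $0$. For $|\varphi|<\pi/p$ both ratios of sines are positive, so $\arg w=\varphi$ and $\arg(w-1)=p\varphi$. Hence, with $\rho$ extended to an even function,
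\begin{equation}\label{dlog}
\rho=\frac{w^p}{w-1},\qquad
-\frac{\rho'}{\rho}=\Big(\frac1{w-1}-\frac pw\Big)w' .
\end{equation}

For $0<\varphi<\pi/p$ neither factor on the right vanishes: the first because $w$ is not real, and the second because $\im(w'/w)=1$. Thus $\rho$ decreases strictly from $\rho(0)=K_p$ to $\rho(\pi/p)=0$. We may therefore \emph{define} a function $W$ on $(0,K_p)$ by setting $W(\rho(\varphi))$ equal to the right hand side of \eqref{W}. By \eqref{curve} this is the same as
\begin{equation}\label{Wim}
W(\rho(\varphi))=\frac{\im\big(w(\varphi)^r\big)}{\pi\rho(\varphi)} .
\end{equation}

Let $k\ge0$ be an integer and put $n=pk+r>0$. For $0<\alpha<\pi/p$ let $\gamma_\alpha$ be the part $-\alpha\le\varphi\le\alpha$ of the loop. Substitute $x=\rho(\varphi)$, note that $\rho'/\rho$ is odd and $w(-\varphi)=\overline{w(\varphi)}$, and then use \eqref{dlog}. This gives
\begin{equation}\label{key}
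\begin{split}
\int_{\rho(\alpha)}^{K_p}x^kW(x)\,dx
&=\frac1\pi\int_0^\alpha \rho^k\,\im(w^r)\Big(-\frac{\rho'}{\rho}\Big)\,d\varphi\\
&=\frac1{2\pi i}\int_{-\alpha}^\alpha \rho^k\,w^r\Big(-\frac{\rho'}{\rho}\Big)\,d\varphi\\
&=\frac1{2\pi i}\int_{\gamma_\alpha}
\Big(\frac{w^{n}}{(w-1)^{k+1}}-\frac{p\,w^{n-1}}{(w-1)^{k}}\Big)\,dw .
\end{split}
\end{equation}
The last integrand is analytic in $\mathbb C\setminus(-\infty,0]$ apart from a pole at $w=1$.

Close $\gamma_\alpha$ by the arc of the circle $|w|=\varepsilon:=|w(\alpha)|$ which crosses the positive axis, and let $\alpha\to\pi/p$, so that $\varepsilon\to0$. The arc contributes $O(\varepsilon^{n})$, which tends to $0$. The argument of $w-1$ changes by $2p\alpha\to2\pi$ along $\gamma_\alpha$ and by $o(1)$ along the arc, so the closed contour eventually winds once around $1$. The limit of \eqref{key} is therefore the residue at $1$, which we read off from the binomial series:
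\begin{equation}\label{moments}
\int_0^{K_p}x^kW(x)\,dx=\binom nk-p\binom{n-1}{k-1}
=\Big(1-\frac{pk}{n}\Big)\binom nk=R_{p,r}(k).
\end{equation}
Here $\binom{n-1}{-1}=0$, so the case $k=0$ is included and $W$ has integral $1$.

If $r\le p$ then $0<r\varphi<\pi$ in \eqref{W}, and so $W>0$. By the Weierstrass approximation theorem, no other compactly supported measure has the same moments. This completes the proof of the result of Forrester and Liu, with the existence of the density included.

\begin{proposition}\label{main}
Let $p>1$ and $0<r\le p$ be real. There is exactly one compactly supported probability measure with moments $R_{p,r}(k)$, $k=0,1,2,\dots$. It has a density $W_{p,r}$ carried by $(0,K_p)$. The function $\rho$ in \eqref{rho} is a decreasing bijection of $(0,\pi/p)$ onto this interval, and
\[
W_{p,r}(\rho(\varphi))=
\frac{(\sin(p-1)\varphi)^{p-r-1}\,\sin\varphi\,\sin r\varphi}{\pi\,(\sin p\varphi)^{p-r}},
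\qquad 0<\varphi<\frac\pi p .
\]
\end{proposition}

\begin{remark}
For $p=2$ the loop \eqref{curve} is the circle $w=1+e^{2i\varphi}$, and $\rho=4\cos^2\varphi$. With $r=1$ the calculation is then the familiar evaluation of the Marchenko--Pastur moments as a difference of two binomial coefficients.
\end{remark}

\begin{remark}
The residue in \eqref{moments} is the one met in the usual proof of Lagrange inversion, where the contour is a small circle about $1$. The gain comes from staying in the $w$-plane. The map $w\mapsto w^p/(w-1)$ is never inverted off the curve, so there is no function to continue analytically and no root to select. For the same reason irrational $p$ needs no separate treatment.
\end{remark}

The assumption $r\le p$ was used only for the sign of $W$. As a result the same calculation shows that it is necessary, a fact due to M{\l}otkowski and Penson \cite{MP} (see also \cite{LP}).

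\begin{corollary}
For $r>p>1$ no positive measure on $\mathbb R$ has the moments \eqref{R}.
\end{corollary}

\begin{proof}
By \eqref{dlog} and \eqref{Wim} we have $\pi|W|\le|w|^{r-p}|w-1|$, so $W$ is bounded, and \eqref{moments} gives $R_{p,r}(2k)=O(K_p^{2k})$. A positive measure with these moments would thus be supported in $[-K_p,K_p]$, and by the Weierstrass theorem it would equal $W(x)\,dx$ on $(0,K_p)$. But $W(\rho(\varphi))<0$ for $\varphi$ slightly larger than $\pi/r$.
\end{proof}

\section{Densities with unbounded support}\label{S3}

Let $s,q\ge0$ be real and not both zero, write $a=1+s$ and $b=1+q$, and let $0<r\le a$. Motivated by products of Gaussian matrices and their inverses, Forrester and Liu \cite[\S6]{FL} consider the probability density $f_{s,q,r}$ on $(0,\infty)$ whose Stieltjes transform $G(z)=\int_0^\infty (z-x)^{-1}f_{s,q,r}(x)\,dx$ satisfies
\begin{equation}\label{eqG}
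t^{a}+z(1-t)^{b}=0,\qquad t=(zG(z))^{1/r}.
\end{equation}
We read this for $z<0$, where $0<zG(z)<1$ and the powers are unambiguous. For $q>0$ the moments are infinite, so we will integrate $z/(z-x)$ in place of $x^k$.

\subsection{The contour}
The role of $w^p/(w-1)$ passes to
\[
X(w)=-\frac{w^a}{(1-w)^b},\qquad \frac{X'(w)}{X(w)}=\frac aw+\frac b{1-w},
\]
defined in the plane cut along $(-\infty,0]$ and $[1,\infty)$. For $\im w>0$ let $\varphi=\arg w$ and $\psi=-\arg(1-w)$ be the angles at $0$ and $1$ of the triangle with vertices $0,1,w$. Then, using the law of sines,
\begin{equation}\label{sines}
|w|=\frac{\sin\psi}{\sin(\varphi+\psi)},\qquad
|1-w|=\frac{\sin\varphi}{\sin(\varphi+\psi)},\qquad
X=-|X|\,e^{i(a\varphi+b\psi)} .
\end{equation}
Thus $X>0$ on the arc $a\varphi+b\psi=\pi$, $0<\varphi<\pi/a$.

If $a,b>1$ this arc runs from $1$ to $0$, and we call it $\Gamma$. Otherwise put $c=a/(a-b)$. For $b=1$ the arc starts at $c>1$, and for $a=1$ it ends at $c<0$. We then adjoin the segment $[1,c]$ or $[c,0]$, on the upper edge of the cut, to obtain again a path $\Gamma$ from $1$ to $0$. The relation $a\varphi+b\psi=\pi$ persists on the added segment.

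The derivative $X'$ can vanish only at the real point $c$. Hence $X$ is strictly monotone on the arc, and on the segment if there is one. As it tends to $+\infty$ at $1$ and to $0$ at $0$, it decreases through $(0,\infty)$ along $\Gamma$. We may therefore define
\begin{equation}\label{f}
f(X(w))=\frac{\im (w^r)}{\pi X(w)},\qquad w\in\Gamma\setminus\{0,1\},
\end{equation}
and $f\ge0$ because $0\le r\varphi\le\pi$.

\subsection{The Stieltjes transform}
The path $\Gamma$, followed by its mirror image traversed from $0$ to $1$, is the positively oriented boundary of the region
\[
D=\{w:\ a|\arg w|+b|\arg(1-w)|<\pi\},
\]
with the two edges of a cut counted separately. For $z<0$, substituting $x=X(w)$ as in \eqref{key} gives
\begin{equation}\label{key2}
\int_0^\infty\frac{z}{z-x}\,f(x)\,dx=\frac1{2\pi i}\int_{\partial D}H(w)\,dw,
\qquad H=\frac{z\,w^r}{X-z}\,\frac{X'}{X}.
\end{equation}
The function $H$ is continuous up to $\partial D$ away from $0$ and $1$. It is $O(|w|^{r-1})$ near $0$ and bounded near $1$, so small arcs about these two points contribute nothing in the limit.

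By \eqref{sines} and its complex conjugate, the only points of $D$ at which $X$ is negative are those of $(0,1)$. There $X'<0$, and $X$ takes each negative value once. So $H$ has exactly one pole in $D$, at the unique $t\in(0,1)$ with $X(t)=z$, and \eqref{key2} equals $\Res_{w=t}H=t^r$. This says that the Stieltjes transform of $f$ satisfies \eqref{eqG}.

As $z\to-\infty$ we have $t\to1$, so $f$ has integral $1$ by monotone convergence. Moreover \eqref{eqG} determines $G$ on the negative axis, and hence determines the density. Inserting \eqref{sines} into \eqref{f}, we have proved \cite[Prop.~6.6]{FL}. Its case $r=1$ is \cite[Prop.~6.1]{FL}, first obtained by Haagerup and M\"oller \cite{HM}.

\begin{proposition}
Let $s,q\ge0$, $(s,q)\ne(0,0)$ and $0<r\le1+s$. There is exactly one probability density $f_{s,q,r}$ on $(0,\infty)$ satisfying \eqref{eqG}. For $0<\varphi<\pi/(1+s)$ put
\[
\psi=\frac{\pi-(1+s)\varphi}{1+q},\qquad
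x=\frac{(\sin\psi)^{1+s}}{(\sin\varphi)^{1+q}\,(\sin(\varphi+\psi))^{s-q}} .
\]
Then $x$ is a strictly decreasing function of $\varphi$, and
\[
f_{s,q,r}(x)=\frac{(\sin(\varphi+\psi))^{s-q-r}\,(\sin\varphi)^{1+q}\,\sin r\varphi}
{\pi\,(\sin\psi)^{1+s-r}} .
\]
\end{proposition}

\begin{remark}
The formulas in \cite{FL} are written with the supplementary angles
$\pi-\psi=\frac{1+s}{1+q}\varphi+\frac{q\pi}{1+q}$ and
$\pi-\varphi-\psi=\frac{s-q}{1+q}\varphi+\frac{q\pi}{1+q}$, which have the same sines.
\end{remark}

\begin{remark}
Formula \eqref{f} also gives the density at the points which the angle $\varphi$ does not reach. For $q=0$ it vanishes on $(K_{1+s},\infty)$. For $s=0$ the segment $[c,0]$ gives
\[
f_{0,q,r}(x)=\frac{u^r\sin\pi r}{\pi x},\qquad x=\frac{u}{(1+u)^{1+q}},\quad 0<u<\frac1q,
\]
which is positive when $r<1$.
\end{remark}

\end{document}
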